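\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\large\bf The condensation energy of the unstable chromomagnetic modes\\ in SU(3) gauge theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\abstractname}{\normalsize ABSTRACT}
\begin{abstract}
\noindent
A constant Abelian chromomagnetic field along the third color direction has three families of unstable modes in SU(3). We minimize the classical energy over all condensates of these modes, keeping their mutual interactions and making no ansatz for the vortex arrangement. When the condensate vanishes on kink planes at most $12.17$ magnetic lengths apart, we obtain the minimum exactly. It is attained by a triangular vortex lattice of the most highly charged mode with an elliptic longitudinal profile, while the other two modes do not condense. For any separation of the planes we determine the condensation energy to better than one per cent. In particular, without kinks it is a fraction between $0.8623$ and $0.8709$ of the background energy. We also solve the problem exactly, at any separation, for every SU($N$) background with two distinct eigenvalues.
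\end{abstract}

\tableofcontents

\section{Introduction}
\label{S1}
One of the oldest approaches to confinement pictures the QCD vacuum as a chromomagnetic medium. A constant chromomagnetic field lowers the one-loop vacuum energy~\cite{Savvidy}, but it is unstable against the gluon modes of N.~K.~Nielsen and P.~Olesen~\cite{NO}. The condensation of these modes is the starting point of the Copenhagen vacuum~\cite{Copenhagen,AO}.

For SU(2) there is one family of unstable modes, and J.~Ambj{\o}rn and P.~Olesen~\cite{AO} found that it forms a triangular vortex lattice, as in a type II superconductor~\cite{Abrikosov}. The lattice removes a fraction $1/\beta$ of the classical energy, where
\begin{equation}
\label{beta}
\beta=\Theta(1)=1.159595\ldots\,,\qquad
\Theta(\alpha)=\sum_{\lambda\in\Lambda_\triangle}e^{-\pi\alpha|\lambda|^2}\,,
\end{equation}
and $\Lambda_\triangle$ is the triangular lattice with cell of unit area. That no other vortex arrangement does better has been established only recently. G.~Di~Fratta and V.~V.~Slastikov~\cite{DFS}, and independently Q.~Cheng~\cite{Cheng}, deduced it from the sharp Cohn--Kumar functions~\cite{CK} constructed in Ref.~\cite{Atomic}. These results concern a single complex field.

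Less is known for SU(3). Higher-rank backgrounds were studied long ago~\cite{Flyvbjerg}, while the treatment of tachyon condensation in Ref.~\cite{Bordag} leaves the extension to SU(3) open. The work closest to ours is that of P.~Cea~\cite{Cea}, who extended his SU(2) calculation~\cite{Cea88} to a field $H$ along the third color direction. There are then three unstable families, $u$, $v$ and $w$, which feel the fields $gH$, $gH/2$ and $gH/2$. In Ref.~\cite{Cea} all three condense and develop kinks, whose planes, about five magnetic lengths apart, organize the vacuum into domains. That calculation, however, treats the three condensates as independent and gives each a constant modulus in the transverse plane. The resulting classical energy density is $-H^2/4$ (Eq.~(3.38) there). This cannot be the value of a sum of squares, so the variational problem has to be solved anew.

The main aim of the present paper is to do so. Let $\varepsilon_{min}(\ell)$ be the infimum of the classical energy density over all superpositions of unstable modes that vanish on planes a distance $\ell/\sqrt{gH}$ apart, with $\ell=\infty$ standing for no constraint. There is no condensation for $\ell\le\pi$. For $\ell>\pi$ we write
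\begin{equation}
\label{main}
\varepsilon_{min}(\ell)=\frac{H^2}{2}\,\big[\,1-\eta(\ell)\,s(\ell)\,\big]\,,
\end{equation}
where $s(\ell)$ is the explicit function in Eq.~(\ref{s}) and $s(\infty)=1$. We shall prove that
\begin{equation}
\label{exact}
\eta(\ell)=\frac1\beta\qquad\text{for}\qquad
\pi<\ell\le\ell_*=\pi\sqrt{\frac{2\sqrt\beta-1}{\sqrt\beta-1}}=12.17\ldots\,,
\end{equation}
with $v=w=0$ in every minimizer when $\ell<\ell_*$, and that
\begin{equation}
\label{bulk}
0.86236<\frac1\beta\le\eta(\ell)\le0.87085\qquad\text{for all}\qquad \pi<\ell\le\infty\,.
\end{equation}
The difficulty is that condensates of different charge belong to different Landau problems. They may lower their repulsion by filling each other's vortex cores or by separating into domains, and the one-field inequality does not say how much they can gain in this way.

In Section~\ref{S2} we derive the full energy functional. Section~\ref{S3} establishes an inequality for fields of different charge, from which Eq.~(\ref{exact}) follows in Section~\ref{S4}. In Section~\ref{S5} we prove Eq.~(\ref{bulk}) by an elementary argument that is independent of Refs.~\cite{DFS,Cheng,Atomic}. Section~\ref{S6} gives the exact solution for all SU($N$) backgrounds with two eigenvalues, and Section~\ref{S7} contains our conclusions.

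As in Refs.~\cite{AO,Cea}, only the unstable modes are allowed to condense. We determine the leading term of the energy within this class, of order $1/g^2$ at fixed $gH$. We do not claim to derive confinement.

\section{The unstable sector in a constant chromomagnetic field}
\label{S2}
We use the matrix potential ${\cal A}_j=gA^a_j\lambda^a/2$ in the temporal gauge, with ${\cal F}_{jk}=\partial_j{\cal A}_k-\partial_k{\cal A}_j-i[{\cal A}_j,{\cal A}_k]$. The classical energy density $\varepsilon$ is the spatial mean of $g^{-2}\sum_{j<k}\tr{\cal F}_{jk}^2$. Let
\begin{equation}
{\cal A}_j=\bar{\cal A}_j+a_j\,,\qquad \bar{\cal A}=\tfrac12(-x_2,x_1,0)\,{\cal B}\,,\qquad {\cal B}=\operatorname{diag}(b_1,\ldots,b_N)\,,
\end{equation}
with $b_1\ge\dots\ge b_N$, and fix the unit of length by $b_1-b_N=1$. The entry $(m,n)$ of $a_j$ feels the magnetic field $b=b_m-b_n$. With $z=x_1+ix_2$, its covariant derivatives $D_\pm=D_1\pm iD_2$ are
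\begin{equation}
\label{D}
D_+=2\partial_{\bar z}+\tfrac b2z\,,\qquad D_-=2\partial_z-\tfrac b2\bar z=-D_+^\dagger\,,\qquad [D_+,D_+^\dagger]=2b\,.
\end{equation}
For $b>0$ the lowest Landau level (LLL) consists of the solutions of $D_+\psi=0$, namely $\psi=F(z)e^{-b|z|^2/4}$ with $F$ entire. It is preserved by the magnetic translations
\begin{equation}
\label{T}
T_d\psi(x)=e^{ib\,d\wedge x/2}\,\psi(x-d)\,,\qquad T_dT_{d'}=e^{ib\,d\wedge d'}\,T_{d'}T_d\,,
\end{equation}
where $d\wedge x=d_1x_2-d_2x_1$. We work on a transverse torus $\mathbb R^2/\Gamma$ with integer fluxes and impose $T_\gamma\psi=\chi(\gamma)\psi$ for $\gamma\in\Gamma$. The size and shape of the torus and the boundary phases $\chi$ are arbitrary, and they are included in the infimum defining $\varepsilon_{min}$. Thus disordered configurations of any size are admitted. We denote the mean over the torus by $\av{\cdot}$.

The general superposition of unstable modes is
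\begin{equation}
a_1=\frac{\Phi+\Phi^\dagger}{\sqrt2}\,,\qquad a_2=i\,\frac{\Phi-\Phi^\dagger}{\sqrt2}\,,\qquad a_3=0\,.
\end{equation}
Here $\Phi_{mn}$ vanishes unless $b_m>b_n$, lies in the LLL for each $x_3$, and depends arbitrarily on $x_3$. The term of ${\cal F}_{12}$ linear in $\Phi$ is $iD_+\Phi/\sqrt2+{\rm h.c.}=0$. Hence ${\cal F}_{12}={\cal B}-[\Phi,\Phi^\dagger]$ and ${\cal F}_{3j}=\partial_3a_j$. Denoting $\partial_3$ by a prime, the energy density between two kink planes is exactly
\begin{equation}
\label{energy}
g^2\varepsilon=\frac1\ell\int_0^\ell dx_3\,\Big\langle\tr\big({\cal B}-[\Phi,\Phi^\dagger]\big)^2+2\tr\Phi'\Phi'^\dagger\Big\rangle\,,
\end{equation}
with $\Phi=0$ at $x_3=0,\ell$. The case $\ell=\infty$ means that $\Phi$ is merely periodic in $x_3$, with any period, and the mean is taken over that period.

For the SU(3) background ${\cal B}=gH\lambda^3/2$ our units give $gH=1$. After a permutation of the colors,
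\begin{equation}
\label{Phi}
{\cal B}=\operatorname{diag}(\tfrac12,0,-\tfrac12)\,,\qquad
\Phi=\frac1{\sqrt2}\begin{pmatrix}0&v&u\\0&0&w\\0&0&0\end{pmatrix}\,,
\end{equation}
so that $b=1$ for $u$ and $b=1/2$ for $v$ and $w$. Setting $U=|u|^2$, $V=|v|^2$ and $W=|w|^2$, we have
\begin{equation}
2\,[\Phi,\Phi^\dagger]=\begin{pmatrix}U+V&u\bar w&0\\ \bar uw&W-V&-\bar vu\\0&-v\bar u&-U-W\end{pmatrix}\,.
\end{equation}
With $\varepsilon_0=H^2/2$, Eq.~(\ref{energy}) becomes
\begin{equation}
\label{functional}
\frac{\varepsilon}{\varepsilon_0}=1+\frac1\ell\int_0^\ell dx_3\,\Big\langle2|u'|^2+2|v'|^2+2|w'|^2-2U-V-W+Q\Big\rangle\,,
\end{equation}
where $Q=U^2+V^2+W^2-VW+2U(V+W)$, or equivalently
\begin{equation}
\label{Q}
Q=\tfrac12\big(U^2+V^2+4UV\big)+\tfrac12\big(U^2+W^2+4UW\big)+\tfrac12(V-W)^2\,.
\end{equation}
If one drops the products of different densities and takes $U,V,W$ constant, the minimum is $1-1-\frac14-\frac14=-\frac12$. This is the value found in Ref.~\cite{Cea}. We shall keep all the terms, together with the LLL condition.

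We need two known facts about a single LLL field. First, if the cell of a lattice $\Lambda$ carries one flux quantum, the corresponding LLL state $\xi$ is a theta function. Normalized to $\av{|\xi|^2}=1$, it satisfies
\begin{equation}
\label{oneflux}
\av{|\xi|^4}=\beta_\Lambda=\sum_{\lambda\in\Lambda}e^{-b|\lambda|^2/2}\,,
\end{equation}
and $\beta_\Lambda=\beta$ when $\Lambda$ is triangular. Second, on every torus and for all boundary phases,
\begin{equation}
\label{scalar}
\av{|\psi|^4}\ge\beta\,\av{|\psi|^2}^2\,.
\end{equation}
This is Theorem~8.1 of Ref.~\cite{DFS} and Theorem~4.1 of Ref.~\cite{Cheng}. Both rest on the theorem of Ref.~\cite{Atomic} that we state in Section~\ref{S6}.

\section{Mixing of condensates with different charges}
\label{S3}
Let $u$ and $v$ be LLL fields on the same torus, in the magnetic fields $1$ and $b$ respectively, with $0<b<1$. In this Section we prove that, for every $\kappa>0$,
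\begin{equation}
\label{mix}
\big\langle U^2+4\kappa\,UV+\beta\kappa^2\,V^2\big\rangle\ge\beta\,\av{U+\kappa V}^2\,.
\end{equation}
The idea is to supply the missing charge of $v$ by multiplying it by an auxiliary vortex lattice at a random position.

We begin with LLL fields $\phi_0,\ldots,\phi_r$ in the same magnetic field and on the same torus. If their boundary phases agree, we apply Eq.~(\ref{scalar}) to $\sum_je^{i\theta_j}\phi_j$ and average over the angles $\theta_j$. Since the mean of a square is at least the square of the mean,
\begin{equation}
\label{phases}
\Big\langle\sum_j|\phi_j|^4+4\sum_{i<j}|\phi_i|^2|\phi_j|^2\Big\rangle\ge\beta\,\Big\langle\sum_j|\phi_j|^2\Big\rangle^2\,.
\end{equation}
The same holds if the boundary phases differ. Indeed, the ratio of the phases of $\phi_j$ and $\phi_0$ is a character of the period lattice. By Eq.~(\ref{T}), replacing $\phi_j$ by $T_{d_j}\phi_j$ multiplies it by $e^{ib\,\gamma\wedge d_j}$, where $b$ is for the moment the common field. For a dense set of translations $d_j$ all these characters have finite order, so the phases agree on a sublattice of finite index. Equation~(\ref{phases}) then holds for the translated fields, and we let $d_j\to0$.

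Now we return to $u$ and $v$. The flux of the field $1-b$ through the torus is a positive integer, so $\Gamma$ is contained in a lattice whose cell has area $2\pi/(1-b)$. Let $\Lambda$ be obtained by acting on a basis of that lattice with a matrix in ${\rm SL}(2,\mathbb Q)$. Then $\Gamma\cap\Lambda$ has finite index in both $\Gamma$ and $\Lambda$. Let $\xi$ be the normalized one-flux state of $\Lambda$ in the field $1-b$. For any translation $d$, the functions
\begin{equation}
\phi_0=u\,,\qquad \phi_1=\sqrt\kappa\;v\;T_d\xi
\end{equation}
are LLL fields in the field $1$, with period lattice $\Gamma\cap\Lambda$. We insert them into Eq.~(\ref{phases}) and average $d$ over a cell of $\Lambda$. At each point $x$ the averages of $|T_d\xi|^2$ and $|T_d\xi|^4$ are $1$ and $\beta_\Lambda$. Using convexity again on the right-hand side,
\begin{equation}
\big\langle U^2+4\kappa\,UV+\beta_\Lambda\kappa^2V^2\big\rangle\ge\beta\,\av{U+\kappa V}^2\,.
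\end{equation}
Since ${\rm SL}(2,\mathbb Q)$ is dense in ${\rm SL}(2,\mathbb R)$, we may let $\Lambda$ tend to a triangular lattice. Then $\beta_\Lambda\to\beta$ by Eq.~(\ref{oneflux}), and Eq.~(\ref{mix}) follows.

If $v$ has several components and $V=\sum_j|v_j|^2$, we take $\phi_j=\sqrt\kappa\,v_jT_{d_j}\xi$ with independent $d_j$. The term $\beta V^2$ is then replaced by $\beta\sum_j|v_j|^4+4\sum_{i<j}|v_i|^2|v_j|^2$, which is at most $2V^2$. So in this case Eq.~(\ref{mix}) holds with $2\kappa^2$ in place of $\beta\kappa^2$.

For SU(3) we choose $\kappa=1/\sqrt\beta<1$. The left-hand side of Eq.~(\ref{mix}) is then at most $\av{U^2+V^2+4UV}$. Applying this to $(u,v)$ and to $(u,w)$ in Eq.~(\ref{Q}), we get
\begin{equation}
\label{Qsharp}
\av Q\ge\beta\,\Big\langle U+\frac\kappa2\,(V+W)\Big\rangle^2\,,\qquad \kappa=\frac1{\sqrt\beta}=0.92863\ldots
\end{equation}
This is an equality for the triangular lattice of $u$ with $v=w=0$.

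\section{The variational minimization between kink planes}
\label{S4}
We first recall the one-dimensional problem
\begin{equation}
J[f]=\frac1\ell\int_0^\ell dx_3\,\big(2f'^2-2f^2+f^4\big)\,,\qquad f(0)=f(\ell)=0\,,
\end{equation}
and set $s(\ell)=-\min J$. A minimizer exists, may be taken non-negative, and solves $f''+f-f^3=0$. It vanishes for $\ell\le\pi$. For $\ell>\pi$ it is the Jacobi elliptic function
\begin{equation}
\label{sn}
f_\ell(x_3)=\sqrt{\frac{2m}{1+m}}\;\operatorname{sn}\Big(\frac{x_3}{\sqrt{1+m}}\,\Big|\,m\Big)\,,\qquad \ell=2\sqrt{1+m}\,K(m)\,.
\end{equation}
The second relation fixes $m\in(0,1)$ uniquely, since its right-hand side increases from $\pi$ to $\infty$. The equation of motion gives $s=\ell^{-1}\int_0^\ell f_\ell^4\,dx_3$, so that, in terms of the complete elliptic integrals,
\begin{equation}
\label{s}
s(\ell)=\frac{4}{3(1+m)^2}\left[\,2+m-2(1+m)\,\frac{E(m)}{K(m)}\,\right]\,.
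\end{equation}
Without kink planes the minimizer is $f_\infty=1$, and $s(\infty)=1$.

An upper bound on the energy is immediate. Let $\psi_\triangle$ be the normalized triangular state in the field $1$, and take
\begin{equation}
\label{ground}
u=\frac{1}{\sqrt\beta}\,f_\ell(x_3)\,\psi_\triangle(x_1,x_2)\,,\qquad v=w=0\,.
\end{equation}
Equation~(\ref{functional}) gives $\varepsilon/\varepsilon_0=1-s(\ell)/\beta$. Therefore $\eta(\ell)\ge1/\beta$ for all $\ell>\pi$.

For the lower bound, suppose that for some constants $c>0$ and $0<\kappa\le1$ we have, on each transverse plane,
\begin{equation}
\label{hyp}
\av Q\ge c\,R^2\,,\qquad R=\Big\langle U+\frac\kappa2(V+W)\Big\rangle\,.
\end{equation}
The function $f=\sqrt{cR}$ is a Hilbert-space norm of $(u,v,w)$, and it vanishes on the kink planes. The derivative of a norm is bounded by the norm of the derivative, so
\begin{equation}
\label{kato}
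\frac2c\,f'^2\le\Big\langle2|u'|^2+\kappa\,\big(|v'|^2+|w'|^2\big)\Big\rangle\,.
\end{equation}
Inserting Eqs.~(\ref{hyp}) and (\ref{kato}) into Eq.~(\ref{functional}), we find
\begin{equation}
\frac\varepsilon{\varepsilon_0}\ge1+\frac{J[f]}c+\frac1\ell\int_0^\ell dx_3\,\Big\langle(2-\kappa)\big(|v'|^2+|w'|^2\big)-(1-\kappa)(V+W)\Big\rangle\,.
\end{equation}
The boundary conditions imply $\int|v'|^2dx_3\ge(\pi/\ell)^2\int|v|^2dx_3$, and likewise for $w$. We conclude that
\begin{equation}
\label{lower}
\frac\varepsilon{\varepsilon_0}\ge1-\frac{s(\ell)}c+\left[(2-\kappa)\frac{\pi^2}{\ell^2}-(1-\kappa)\right]\frac1\ell\int_0^\ell dx_3\,\av{V+W}\,.
\end{equation}

By Eq.~(\ref{Qsharp}) we may take $c=\beta$ and $\kappa=1/\sqrt\beta$. The square bracket is then non-negative precisely for $\ell\le\ell_*$, and the lower bound meets the energy of the state (\ref{ground}). This proves Eq.~(\ref{exact}), and also the absence of condensation for $\ell\le\pi$.

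The argument identifies the minimizers for $\pi<\ell<\ell_*$. The bracket is strictly positive, so $v=w=0$. Next, $f=f_\ell$, and equality in Eq.~(\ref{kato}) forces $u/f_\ell$ to be independent of $x_3$. Finally, this transverse function saturates Eq.~(\ref{scalar}). Thus the separation of variables in Eq.~(\ref{ground}) is a result and not an ansatz. Under a quantitative form of the theorem of Ref.~\cite{Atomic}, it is shown in Ref.~\cite{Cheng} that only triangular lattices saturate Eq.~(\ref{scalar}).

Note that $v$ and $w$ are linearly unstable as soon as $\ell>\sqrt2\,\pi\simeq4.44$. The $u$ condensate suppresses them globally up to a separation at least $2.7$ times larger. At the value $\ell\simeq5$ adopted in Ref.~\cite{Cea} one has $s\simeq0.25$ and $\varepsilon_{min}\simeq0.39\,H^2$. The longitudinal chromomagnetic field of the state (\ref{ground}) is
\begin{equation}
\label{field}
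B^a_3=\delta^{a3}\,H\left[\,1-\frac1\beta\,f_\ell^2(x_3)\,|\psi_\triangle(x_1,x_2)|^2\right]\,.
\end{equation}
Its planar mean never falls below $(1-1/\beta)H$, and all components $B^a_i$ with $a\ge4$ vanish identically.

The same proof covers two further cases. First, consider an SU(3) background in another color direction, with $v$ and $w$ feeling the fields $b$ and $1-b$. We take $1/2\le b<1$ rational, so that the fluxes can be quantized. In Eq.~(\ref{functional}) the terms $-V-W$ become $-2bV-2(1-b)W$, while Eq.~(\ref{Qsharp}) is unchanged. Hence, with $\kappa=1/\sqrt\beta$,
\begin{equation}
g^2\varepsilon_{min}=\tr{\cal B}^2-\frac{s(\ell)}{2\beta}\qquad\text{for}\qquad \ell^2\le\pi^2\,\frac{2-\kappa}{2b-\kappa}\,.
\end{equation}
Second, consider the background $gH\lambda^3/2$ in SU($N$) with $N\ge4$. In Eq.~(\ref{Phi}), $v$ is now a row and $w$ a column with $N-2$ entries. The only change in $Q$ is that $VW$ is replaced by $|vw|^2\le VW$. The multicomponent form of Eq.~(\ref{mix}) allows $c=\beta$ and $\kappa=1/\sqrt2$. So Eq.~(\ref{exact}) holds in every SU($N$) for $\pi<\ell\le\pi\sqrt{3+\sqrt2}\simeq6.60$.

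\section{The vacuum energy at arbitrary kink separation}
\label{S5}
At large $\ell$ a second crystal competes with the state (\ref{ground}). Take $u=0$ and $v=w$, both proportional to the triangular state in the field $1/2$. Then $Q=V^2$, and the best longitudinal profile gives $\varepsilon/\varepsilon_0=1-s(\ell/\sqrt2)/\beta$. For $\ell=\infty$ the two crystals are exactly degenerate. A bound valid for all $\ell$ must therefore treat them on the same footing, that is, with $\kappa=1$. We shall prove that, for $u$ in the field $1$ and $v$ in the field $1/2$,
\begin{equation}
\label{cert}
\av{U+V}^2\le0.87085\,\av{U^2+V^2+4UV}\,.
\end{equation}

We use two sum rules for the Fourier coefficients of the densities, defined by $U=\sum_kU_ke^{ik\cdot x}$ and similarly for other fields. Both follow from the generating function of the Laguerre polynomials,
\begin{equation}
\label{gen}
e^yJ_0(2\sqrt{ty})=\sum_{j\ge0}L_j(t)\,\frac{y^j}{j!}\,.
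\end{equation}
The Fourier coefficients of an LLL density decay like a Gaussian (see Eq.~(\ref{form})), which justifies the rearrangements below.

The first sum rule expresses the positivity of Haldane's pair amplitudes~\cite{Haldane83}. For $\psi=Fe^{-b|z|^2/4}$ and $\rho=|\psi|^2$ we have
\begin{equation}
e^{b|\zeta|^2/4}\,\rho(z+\tfrac\zeta2)\,\rho(z-\tfrac\zeta2)=\big|F(z+\tfrac\zeta2)F(z-\tfrac\zeta2)\big|^2e^{-b|z|^2}\,.
\end{equation}
We average over $z$ in a cell and over $\arg\zeta$, and set $y=b|\zeta|^2/4$. The left-hand side becomes $e^y\sum_k|\rho_k|^2J_0(|k||\zeta|)$. The product of the two $F$'s is entire and even in $\zeta$. So the right-hand side becomes a series in even powers of $y$ with non-negative coefficients. By Eq.~(\ref{gen}),
\begin{equation}
\label{rule1}
\sum_kL_j\big(|k|^2/b\big)\,|\rho_k|^2\;\begin{cases}=\av{\rho^2}&j=0\,,\\=0&j\text{ odd}\,,\\\ge0&j\text{ even}\,.\end{cases}
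\end{equation}

The second sum rule controls the cross term. Let $t=|k|^2$ and $y=|\zeta|^2/4$. For $v=Fe^{-|z|^2/8}$, Eq.~(\ref{D}) gives $D_-^jv=e^{-|z|^2/8}(2\partial_z-\bar z/2)^jF$. Hence
\begin{equation}
e^yV(z+\zeta)=\big|F(z+\zeta)\,e^{-\zeta\bar z/4}\big|^2e^{-|z|^2/4}=\Big|\sum_j\frac{(\zeta/2)^j}{j!}\,D_-^jv(z)\Big|^2\,.
\end{equation}
Multiplying by $U(z)$ and averaging as before, we obtain
\begin{equation}
\sum_kL_j(t)\,V_k\overline{U_k}=\frac1{j!}\,\big\langle|D_-^jv|^2\,U\big\rangle\,.
\end{equation}
Now consider $\phi=\bar vu$. It feels the field $1/2$, so its $D_+$ is a normalized annihilation operator. Since $D_+u=0$, the Leibniz rule gives $D_+^j\phi=\overline{D_-^jv}\;u$. Let $\pi_n\ge0$ be the squared norm of the component of $\phi$ in the $n$-th Landau level. Then $\av{|D_+^j\phi|^2}=j!\sum_n\binom nj\pi_n$, and
\begin{equation}
\label{rule2}
\sum_kL_j(t)\,V_k\overline{U_k}=\sum_{n\ge0}\binom nj\,\pi_n\,,\qquad \sum_{n\ge0}\pi_n=\av{UV}\,.
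\end{equation}
Using $\bar vu$ rather than $vu$ is the analogue of the partial transposition test for product states~\cite{Peres}.

We now form the sum of squares
\begin{align}
\Sigma=\sum_k\bigg\{&\Big|\Big(1-\frac t4\Big)V_k+\Big(1-\frac{4t}{25}\Big)U_k\Big|^2\nonumber\\
&+\frac t3\,\Big|\Big(1-\frac{3t}{10}\Big)V_k+\frac{21}{25}\Big(1-\frac t8\Big)U_k\Big|^2\bigg\}\,.
\end{align}
The term $k=0$ shows that $\Sigma\ge\av{U+V}^2$. On the other hand,
\begin{equation}
\Sigma=\sum_k\big\{h_V(t)|V_k|^2+h_U(t)|U_k|^2+2h_{UV}(t)\,V_k\overline{U_k}\big\}\,,
\end{equation}
where, with all decimals exact,
\begin{align}
h_V&=1-\tfrac16t-\tfrac{11}{80}t^2+\tfrac3{100}t^3\nonumber\\
&=\tfrac{2089}{2400}+\tfrac{23}{150}L_1(2t)-\tfrac1{800}L_2(2t)-\tfrac9{400}L_3(2t)\,,\\
h_U&=1-0.0848\,t-0.0332\,t^2+0.003675\,t^3\nonumber\\
&=0.87085+0.15145\,L_1(t)-0.00025\,L_2(t)-0.02205\,L_3(t)\,,\\
h_{UV}&=1-0.13\,t-0.079\,t^2+0.0105\,t^3\nonumber\\
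&=0.775+0.257\,L_1(t)+0.031\,L_2(t)-0.063\,L_3(t)\,.
\end{align}
Here $L_1=1-t$, $L_2=1-2t+t^2/2$ and $L_3=1-3t+3t^2/2-t^3/6$.

The coefficients of $L_2$ in $h_V$ and $h_U$ are negative. By Eq.~(\ref{rule1}), the first two terms of $\Sigma$ are therefore at most $\frac{2089}{2400}\av{V^2}$ and $0.87085\,\av{U^2}$. By Eq.~(\ref{rule2}), the third term equals $2\sum_nr_n\pi_n$, with
\begin{equation}
r_n=0.775+0.257\,n+0.031\binom n2-0.063\binom n3\,.
\end{equation}
The difference $r_{n+1}-r_n=0.257+0.031\,n-0.063\binom n2$ is positive for $0\le n\le4$ and negative for $n\ge5$. So $r_n\le r_5=1.74$, and
\begin{equation}
\av{U+V}^2\le\tfrac{2089}{2400}\,\av{V^2}+0.87085\,\av{U^2}+3.48\,\av{UV}\,.
\end{equation}
Since $2089/2400<0.87085$ and $3.48<4\times0.87085$, this proves Eq.~(\ref{cert}).

Together with Eq.~(\ref{Q}) and convexity, Eq.~(\ref{cert}) gives Eq.~(\ref{hyp}) with $\kappa=1$ and $1/c=0.87085$. The bracket in Eq.~(\ref{lower}) is then non-negative for every $\ell$. For $\ell=\infty$ the same conclusion follows from $cR^2-2R\ge-1/c$. This proves Eq.~(\ref{bulk}), whose two ends differ by less than one per cent. In particular,
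\begin{equation}
\label{infinite}
0.0645\,H^2<\varepsilon_{min}(\infty)<0.0689\,H^2\,.
\end{equation}

\section{Chromomagnetic crystals in SU($N$)}
\label{S6}
When the background has two distinct eigenvalues, all unstable modes have the same charge and the problem can be solved for every $\ell$. Let $N=p+q$ and
\begin{equation}
{\cal B}=\operatorname{diag}\Big(\frac qN\,\mathbf 1_p,\,-\frac pN\,\mathbf 1_q\Big)\,,\qquad
\Phi=\frac1{\sqrt2}\begin{pmatrix}0&\Psi\\0&0\end{pmatrix}\,,
\end{equation}
where $\Psi$ is a $p\times q$ matrix of LLL fields with common boundary phases. With $|\Psi|^2=\tr\Psi\Psi^\dagger$, Eq.~(\ref{energy}) reads
\begin{equation}
\label{energyN}
g^2\varepsilon=\frac{pq}N+\frac1{2\ell}\int_0^\ell dx_3\,\Big\langle2|\Psi'|^2-2|\Psi|^2+\tr(\Psi\Psi^\dagger)^2\Big\rangle\,.
\end{equation}
We shall establish the sharp inequality
\begin{equation}
\label{matrix}
\big\langle\tr(\Psi\Psi^\dagger)^2\big\rangle\ge\frac{\Theta(q/p)}p\,M^2\,,\qquad M=\av{|\Psi|^2}\,.
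\end{equation}
The proof extends the one given in Refs.~\cite{DFS,Cheng} for $p=q=1$. In that case the structure factor is self-dual~\cite{Haldane11}. Here the Fourier transform exchanges the two color indices instead, as in the duality theory of Gabor systems~\cite{Janssen}.

The input is Theorem~1.2 of Ref.~\cite{Atomic}. For every $\alpha>0$ there is a real radial Schwartz function $G_\alpha$ on $\mathbb R^2$, with Fourier transform $\widehat G_\alpha(k)=\int G_\alpha(x)e^{-2\pi ik\cdot x}d^2x$, such that $G_\alpha(x)\le e^{-\pi\alpha|x|^2}$ and $\widehat G_\alpha\ge0$. Equality holds at the non-zero points of $\Lambda_\triangle$ and of its dual lattice, respectively. Poisson summation then gives
\begin{equation}
\label{poisson}
1-G_\alpha(0)+\widehat G_\alpha(0)=\Theta(\alpha)\,.
\end{equation}

We rescale the plane so that $b=2\pi$. The torus has integer area $n$, and its LLL has dimension $n$, with scalar product $(\phi,\psi)=\av{\bar\phi\psi}$. The characters of the torus are $e^{2\pi ik\wedge x}$ with $k\in\Gamma^\circ=\Gamma/n$. For these $k$, the translation $T_k$ preserves the boundary phases. The operators $T_k/\sqrt n$, $k\in\Gamma^\circ/\Gamma$, form an orthonormal basis of the operators on the LLL, because Eq.~(\ref{T}) implies ${\rm Tr}\,T_k=0$ for $k\notin\Gamma$. Projecting $e^{2\pi ik\wedge x}=T_k\,e^{k\cdot D}$ onto the LLL gives the usual form factor,
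\begin{equation}
\label{form}
\big\langle\bar\phi\,\psi\,e^{2\pi ik\wedge x}\big\rangle=e^{-\pi|k|^2/2}\,(\phi,T_k\psi)\,.
\end{equation}

Let us introduce the two non-negative, $\Gamma$-periodic structure factors
\begin{equation}
S(k)=\sum_{i,i'}\Big|\sum_j(\Psi_{i'j},T_k\Psi_{ij})\Big|^2\,,\qquad
\widetilde S(k)=\sum_{j,j'}\Big|\sum_i(\Psi_{ij'},T_k\Psi_{ij})\Big|^2\,.
\end{equation}
Keeping only the diagonal terms and using the Schwarz inequality, we have $S(0)\ge M^2/p$ and $\widetilde S(0)\ge M^2/q$. By Eq.~(\ref{form}) and Parseval's identity,
\begin{equation}
\label{parseval}
\big\langle\tr(\Psi\Psi^\dagger)^2\big\rangle=\sum_{k\in\Gamma^\circ}e^{-\pi|k|^2}S(k)\,.
\end{equation}
Now set $P_{ii'}=\sum_j\Psi_{ij}\,(\Psi_{i'j},\,\cdot\,)$, so that $S(k)=\sum_{i,i'}|{\rm Tr}\,T_kP_{ii'}|^2$. For $l\in\Gamma^\circ$, conjugating $P_{ii'}$ by $T_l$ multiplies ${\rm Tr}\,T_kP_{ii'}$ by $e^{2\pi ik\wedge l}$. The completeness of the $T_k$ therefore yields
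\begin{equation}
\frac1n\sum_{k\in\Gamma^\circ/\Gamma}e^{2\pi ik\wedge l}S(k)=\sum_{i,i'}{\rm Tr}\big(P_{ii'}^\dagger\,T_lP_{ii'}T_l^\dagger\big)=\widetilde S(l)\,.
\end{equation}
For a radial Schwartz function $G$, Poisson summation reads $\sum_{l\in\Gamma^\circ}\widehat G(l)e^{2\pi ik\wedge l}=n\sum_{\gamma\in\Gamma}G(k+\gamma)$. Consequently,
\begin{equation}
\sum_{l\in\Gamma^\circ}\widehat G(l)\,\widetilde S(l)=\sum_{k\in\Gamma^\circ}G(k)\,S(k)\,.
\end{equation}
We choose $\alpha=q/p$ and $G(k)=G_\alpha(k/\sqrt\alpha)$. Then $G\le e^{-\pi|k|^2}$, $\widehat G\ge0$ and $\widehat G(0)=\alpha\,\widehat G_\alpha(0)$, so that
\begin{align}
\sum_ke^{-\pi|k|^2}S(k)&\ge[1-G(0)]\,S(0)+\sum_kG(k)S(k)\nonumber\\
&\ge[1-G(0)]\,S(0)+\widehat G(0)\,\widetilde S(0)\nonumber\\
&\ge\frac{M^2}p\,\big[1-G_\alpha(0)+\widehat G_\alpha(0)\big]\,.
\end{align}
By Eqs.~(\ref{poisson}) and (\ref{parseval}), this is Eq.~(\ref{matrix}).

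To show that the bound is attained, assume first that $p$ and $q$ are coprime. Let $\Gamma$ be triangular, with basis $e_1,e_2$ and $e_1\wedge e_2=n=pq$. The operators $T_{e_1/n}$ and $T_{e_2/n}$ are clock and shift matrices, as in 't~Hooft's twisted boundary conditions~\cite{tHooft}. So there is an orthonormal basis $\vartheta_r$, $r\in\mathbb Z_n$, with
\begin{equation}
T_k\vartheta_r=\omega(k)\,e^{2\pi ik_1r/n}\,\vartheta_{r+k_2}\,,\qquad k=\frac{k_1e_1+k_2e_2}n\,,\quad|\omega(k)|=1\,.
\end{equation}
We set
\begin{equation}
\label{crystal}
\Psi_{ij}=\vartheta_r\,,\qquad r\equiv i\pmod p\,,\qquad r\equiv j\pmod q\,.
\end{equation}
The sum $\sum_j(\Psi_{i'j},T_k\Psi_{ij})$ vanishes unless $q$ divides $k_2$ and $i'\equiv i+k_2\pmod p$. In that case it is a geometric sum over $r\equiv i\pmod p$, which has modulus $q$ if $q$ divides $k_1$ and vanishes otherwise. Since $M=pq$, we get $S=pq^2=M^2/p$ on $\Gamma/p$ and $S=0$ elsewhere. The lattice $\Gamma/p$ is triangular with cell area $q/p$, so Eq.~(\ref{parseval}) gives equality in Eq.~(\ref{matrix}). If $p$ and $q$ have greatest common divisor $d$, a block-diagonal matrix with $d$ copies of the solution for $(p/d,q/d)$ gives equality as well.

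Finally, we apply the argument of Section~\ref{S4} to Eq.~(\ref{energyN}), with $c=\Theta(q/p)/p$ and $f=\sqrt{cM}$. It gives $g^2\varepsilon\ge pq/N-s(\ell)/2c$, with equality for the crystal (\ref{crystal}) multiplied by a suitable constant times $f_\ell$. With $\varepsilon_0=\tr{\cal B}^2/g^2$ we conclude that, for all $\ell$,
\begin{equation}
\label{SUN}
\frac{\varepsilon_{min}(\ell)}{\varepsilon_0}=1-\frac{p+q}{2q\,\Theta(q/p)}\;s(\ell)\,.
\end{equation}
For SU(3) with the field along $\lambda^8$ the coefficient of $s$ is $3/[4\Theta(2)]\simeq0.747$, well below the range (\ref{bulk}) for $\lambda^3$. Crystals of this type have been proposed as trial or numerical minimizers for two-component Bose condensates~\cite{MH} and for quantum Hall textures~\cite{KDM}. Equation~(\ref{matrix}) shows that in the present problem they are optimal among all states.

\section{Summary and concluding remarks}
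\label{S7}
We have minimized the classical energy over the whole unstable sector of SU(3) in a constant field along $\lambda^3$. The minimum is exact for kink separations up to $12.17$ magnetic lengths, and the condensation energy is known to better than one per cent for all separations. For two-eigenvalue backgrounds in SU($N$) the minimum is exact without restriction. The lower bounds hold configuration by configuration. They therefore also bound the energy of any random ensemble of condensates, and the mean magnetic energy in any wavefunctional of the unstable amplitudes alone.

These results modify the picture of Ref.~\cite{Cea} in two respects. First, the classical energy is not overscreened. A positive term of order $1/g^2$ survives, and it must be included in any estimate of the energy of a domain. Second, at the domain size used there the $v$ and $w$ modes do not condense. The field $B^8$, from which that reference derives one of the two terms of its flux-tube profile, is absent in the true minimizer.

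Two limitations remain. We have not proved that $\eta(\ell)=1/\beta$ for $\ell>\ell_*$. A mixture of the two crystals could in principle do better, although by less than one per cent. Equality for all $\ell$ would follow from Eq.~(\ref{cert}) with $1/\beta$ in place of $0.87085$. Moreover, the stable modes have been held fixed. If released, they can lower the classical energy further, and their quantum fluctuations contribute at the next order in $g^2$. The condensates obtained here provide a controlled starting point for studying both effects.

\end{document}
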